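\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ai}{Ai}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\varepsilon}
\def\ac{{\mathcal A}}
\def\bc{{\mathcal B}}
\def\dc{{\mathcal D}}
\def\kc{{\mathcal K}}
\def\mc{{\mathcal M}}
\def\nc{{\mathcal N}}

\begin{document}

\title[Optimal eigenvalue-free regions]{Optimal eigenvalue-free regions for the wave equation with dissipative boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
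Let $G$ be the generator of the wave semi-group outside a smooth obstacle in $\R^d$, $d\geq2$, with boundary condition $\pa_\nu u-\gamma(x)\pa_tu=0$. We show that its eigenvalues satisfy $|\re\lambda|\leq C(1+|\im\lambda|)^{1/3}$ if $0\leq\gamma<1$, and $|\re\lambda|\leq C\log(2+|\im\lambda|)$ if $0<\gamma<1$. The non-real eigenvalues satisfy the logarithmic bound if $\gamma\geq1$, and they lie in a vertical strip if $\gamma>1$. All four regions are optimal in every dimension. For the remaining ranges of $\gamma$ there is no eigenvalue-free sector in general: we construct $0<\gamma\leq1$ with eigenvalues going to infinity in every direction of the left half-plane.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K\subset\R^d$, $d\geq2$, is a bounded domain with $C^\infty$ boundary $\Gamma$ and connected exterior $\Omega$, and $\nu$ is the unit normal directed into $\Omega$. For $0\leq\gamma\in C^\infty(\Gamma)$ the problem
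\begin{equation}\label{wave}
\begin{cases}u_{tt}-\Delta u=0&\text{in }\R_t^+\times\Omega,\\
\pa_\nu u-\gamma(x)\pa_tu=0&\text{on }\R_t^+\times\Gamma\end{cases}
\end{equation}
defines a contraction semi-group $e^{tG}$ on the energy space. By an eigenvalue of $G$ we always mean one with $\re\lambda<0$. These are the numbers for which
\begin{equation}\label{eig}
\begin{cases}(\Delta-\lambda^2)u=0&\text{in }\Omega,\\
\pa_\nu u-\lambda\gamma u=0&\text{on }\Gamma\end{cases}
\end{equation}
has a solution $0\neq u\in H^2(\Omega)$. They produce waves whose total energy decays exponentially, and they are tied to the kernel of the scattering matrix \cite{LP}. We distinguish four cases, the inequalities being required on all of $\Gamma$:
$$(A_0):\ 0\leq\gamma<1,\qquad(A):\ 0<\gamma<1,\qquad(B_0):\ \gamma\geq1,\qquad(B):\ \gamma>1.$$

The first eigenvalue-free regions are due to Majda \cite{Ma}. As quoted in \cite{P1}, his result confines the eigenvalues to $|\re\lambda|\leq C(1+|\im\lambda|)^{3/4}$ when $\max\gamma<1$, and a parabolic neighbourhood of the real axis has to be added when $\max\gamma\geq1$. The main theorem of Petkov \cite{P1} places them in
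$$\Lambda_\epsilon=\{|\re\lambda|\leq C_\epsilon(1+|\im\lambda|^{1/2+\epsilon})\}$$
in the case $(A)$, and in $\Lambda_\epsilon\cup\{|\im\lambda|\leq C_N(1+|\re\lambda|)^{-N}\}$ in the case $(B)$. The eigenvalues near the real axis are counted in \cite{P2}, and strictly convex obstacles are studied further in \cite{P3}, \cite{P4}.

Vodev \cite{Vo} approximated the Dirichlet-to-Neumann map up to a constant distance from the real frequencies. He deduced strips and logarithmic regions for transmission eigenvalues, and he pointed out that the approximation also improves the regions of \cite{P1}. The introduction of \cite{P3} states without proof that $\Lambda_\epsilon$ can be replaced by a strip in the case $(A)$, and in \cite{P4} this is expected for general obstacles. We shall see that a strip is not enough.

Set
$$g(s)=(1+s)^{1/3}\ \text{ for }(A_0),\quad g(s)=\log(2+s)\ \text{ for }(A),(B_0),\quad g(s)=1\ \text{ for }(B).$$

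\begin{theorem}\label{T1}
In each of the four cases there is $C=C(K,\gamma)$ such that
$$|\re\lambda|\leq Cg(|\im\lambda|).$$
This holds for all eigenvalues of $G$ in the cases $(A_0)$, $(A)$, and for all non-real eigenvalues in the cases $(B_0)$, $(B)$.
\end{theorem}

In particular, if $\gamma\geq1$, the large eigenvalues near the real axis are exactly real. No assumption is made on the sets $\{\gamma=0\}$ and $\{\gamma=1\}$, and $\gamma\equiv1$ is allowed.

\begin{theorem}\label{T2}
Let $d\geq2$.

{\rm(i)} Let $a=0$, $0<a<1$, $a=1$ or $a>1$, and let $g$ correspond to $(A_0)$, $(A)$, $(B_0)$ or $(B)$, respectively. There are an obstacle $K$, a constant $c>0$, and functions $\gamma\geq a$ arbitrarily close to $a$ in $C^\infty(\Gamma)$, for which $G$ has eigenvalues $\lambda_j$ with
$$|\im\lambda_j|\to\infty,\qquad|\re\lambda_j|\geq c\,g(|\im\lambda_j|).$$

{\rm(ii)} There are an obstacle $K$ and functions $0<\gamma\leq1$ arbitrarily close to $1$ in $C^\infty(\Gamma)$, for which every open sector of $\{\re\lambda<0\}$ contains eigenvalues of arbitrarily large modulus.
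\end{theorem}

A compact interval $I\subset[0,\infty)$ of positive length either falls under one of the four cases or contains some $[1-\epsilon,1]$. So the two theorems cover every range $I$ of $\gamma$: either they give the exact order of growth possible for the real parts of non-real eigenvalues, or they show that no sector need be free of eigenvalues. Part (ii) also shows that Majda's statement for $\max\gamma\geq1$, in the form quoted in \cite{P1}, requires a further hypothesis such as $\gamma\geq1$. We do not determine the best constants $C$, and our examples are smooth but not analytic.

The proof of Theorem \ref{T1} uses no parametrix near the glancing set. We extend the boundary operator into $\Omega$ and apply it to the eigenfunction. The result solves a Dirichlet problem, for which energy estimates suffice. In the case $(A)$ the logarithm comes from the hyperbolic region, as in \cite[Theorem 2.2 and Proposition 4.1]{Vo}. In the case $(B)$ a strip near the imaginary axis is what \cite{Vo} leads one to expect.

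For Theorem \ref{T2} we construct quasimodes of the type introduced in \cite{Da}, \cite{DSZ}. Some of them are located by the reflection coefficients along a billiard trajectory, as in Galkowski's Sabine law \cite{Ga}. We then turn them into eigenvalues by real perturbations of $\gamma$. The use of the symmetry of the operator to make multiplicative perturbations effective is taken from Sj\"ostrand \cite{Sj}. Subharmonicity was used to produce resonances by Christiansen \cite{Ch}.

Section 2 contains the basic estimates. Theorem \ref{T1} is proved in Sections 3 and 4. The quasimodes are built in Section 5, and Theorem \ref{T2} is proved in Section 6.

\section{Estimates near the boundary}

Write $-\lambda=\mu=\sigma+i\tau$ and $k=|\mu|$. Then $\sigma>0$, and by conjugation we may take $\tau\geq0$. Put $\gamma_-=\min\gamma$ and $\gamma_+=\max\gamma$. Let $u$ solve (\ref{eig}) with $\|u\|_{L^2(\Omega)}=1$. It is smooth up to $\Gamma$, and we set $f=u|_\Gamma$. Green's formula multiplied by $\bar\mu$ gives
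\begin{equation}\label{green}
\sigma\bigl(\|\nabla u\|_{L^2}^2+k^2\bigr)=k^2\int_\Gamma\gamma|f|^2,\qquad\tau\bigl(\|\nabla u\|^2_{L^2}-k^2\bigr)=0.
\end{equation}
Fix a smooth compactly supported vector field $X$ with $|X|\leq1$ and $X=\nu$ on $\Gamma$. The divergence theorem gives $\int_\Gamma|f|^2\leq2\|\nabla u\|_{L^2}+C$. Hence $\sigma\leq\gamma_+(k+C)$, so that
\begin{equation}\label{cone}
\tau\geq ck\quad\text{for large $k$, if }\gamma_+<1.
\end{equation}
Thus, if Theorem \ref{T1} fails in one of the cases $(A_0)$, $(A)$, $(B_0)$, there is a sequence of eigenvalues with $\sigma/g(k)\to\infty$, and along it
\begin{equation}\label{seq}
\tau>0,\qquad\sigma/\log(2+k)\to\infty.
\end{equation}
In Sections 2--4, except in 4.1, we work far out in such a sequence. The constants in $\lesssim$ are uniform along it.

Let $t=\dist(x,\Gamma)$, and identify a small collar with $[0,\delta]\times\Gamma$. A prime denotes $\pa_t$, and on the collar $\nabla$ is the gradient on $\Gamma$. We write $|\cdot|_s$ and $\|\cdot\|_s$ for the norms of $H^s(\Gamma)$ and $L^2(0,\delta;H^s(\Gamma))$. The scalar products for $s=0$ are $\la\cdot,\cdot\ra$ and $(\cdot,\cdot)$. We often use Glaeser's inequality $|\nabla a|^2\leq C_aa$ for $0\leq a\in C^\infty(\Gamma)$.

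Repeating the proof of (\ref{green}) with the weight $e^{\sigma\min(t,\delta)}$, we get
$$\frac\sigma2\int_\Omega e^{\sigma\min(t,\delta)}\bigl(|\nabla u|^2+k^2|u|^2\bigr)\leq k^2\int_\Gamma\gamma|f|^2=2\sigma k^2.$$
So $u=O(k^{-\infty})$ in $H^1(\{t\geq\delta/4\})$. By interior regularity the same holds for all derivatives on $\{\delta/2\leq t\leq\delta\}$.

Write the volume element as $J\,dt\,dS$, and let $H=J'(0)$ be the sum of the principal curvatures. Then
$$J^{1/2}\Delta J^{-1/2}=\pa_t^2-L(t),\qquad L(t)=-\dv(A(t)\nabla)+V(t),$$
where $V$ is real, $A$ is real symmetric and positive, and $A(0)=I$. Take a cut-off $\chi(t)$ equal to $1$ on $[0,\delta/2]$ and to $0$ near $\delta$. Put
$$w=\chi J^{1/2}u,\qquad b=\mu\gamma-H/2,\qquad v=w'+bw,$$
$$P=\pa_t^2-L-\mu^2,\qquad Q=L'-[L,b],\qquad M=L+\mu^2-b^2,$$
with $\gamma$ and $H$ independent of $t$. Then $w(0)=f$, the boundary condition reads $v(0)=0$, and
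\begin{equation}\label{sys}
Pw=0,\qquad Pv=Qw,\qquad v'-bv=Mw.
\end{equation}
These equations are exact for $t\leq\delta/2$ and hold modulo $O(k^{-\infty})$ in $C^\infty$ elsewhere. We omit such errors below. They are harmless because $\|w\|_0\to1$, because $|f|_0\geq1$ by (\ref{green}), and because all our weights are bounded by powers of $k$.

Call an invertible operator $\Theta$ on $C^\infty(\Gamma)$, independent of $t$, a \emph{weight} if
$$|(\Theta L\Theta^{-1}-L)\phi|_0\leq o(\sigma)\bigl(k^{-1}|\phi|_2+k|\phi|_0\bigr)\quad\text{uniformly in $t$ and $\phi$}.$$

\begin{lemma}\label{LD}
Let $\psi$ be smooth and vanish at $t=0$ and $t=\delta$. If $P\psi=F+F_1'$, then
\begin{equation}\label{D1}
k\|\psi\|_0+\|\psi\|_1+\|\psi'\|_0\lesssim\sigma^{-1}\bigl(\|F\|_0+k\|F_1\|_0\bigr).
\end{equation}
Moreover, for every weight $\Theta$,
\begin{equation}\label{D2}
k\|\Theta\psi\|_0+\|\Theta\psi'\|_0\lesssim\sigma^{-1}\|\Theta P\psi\|_0.
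\end{equation}
\end{lemma}

\begin{proof}
The first estimate follows from
$$-\re\bar\mu(P\psi,\psi)=\sigma\bigl(\|\psi'\|_0^2+(L\psi,\psi)+k^2\|\psi\|_0^2\bigr).$$
Elliptic regularity then gives $\|\psi\|_2\lesssim\|P\psi\|_0+k^2\|\psi\|_0\lesssim k\sigma^{-1}\|P\psi\|_0$. Apply both estimates to $\Theta\psi$ and absorb the term containing $\Theta L\Theta^{-1}-L$.
\end{proof}

\begin{lemma}\label{LN}
Let $D=\pa_t+\mu$ and $s\in\R$. If $\psi$ is smooth and vanishes near $t=\delta$, then
$$|D\psi(0)|_s+\|\psi\|_{s+1}\lesssim|\psi(0)|_{s+1}+\|P\psi\|_s.$$
\end{lemma}

\begin{proof}
Put $z=D\psi$ and $L_1=L+C_0\geq1$. Since $\psi'=z-\mu\psi$ and $z'=\mu z+L\psi+P\psi$,
$$\bigl(|z|_0^2-\la L_1\psi,\psi\ra\bigr)'=2\sigma\bigl(|z|_0^2+\la L_1\psi,\psi\ra\bigr)-\la L'\psi,\psi\ra+2\re\la P\psi-C_0\psi,z\ra.$$
Integration gives $|z(0)|_0^2+\sigma\|\psi\|_1^2\lesssim|\psi(0)|_1^2+\|P\psi\|_0^2$. Apply this to $(1-\Delta_\Gamma)^{s/2}\psi$. The commutator with $L$ has order $s+1$ and is absorbed.
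\end{proof}

Finally, for a real function $a$ on $\Gamma$ the imaginary part of $(Pw,aw)=0$ gives
\begin{equation}\label{flux}
2\sigma(aw,w)=\la a\gamma f,f\ra+O\Bigl(\tau^{-1}\iint|\nabla a|\,|w|\,|\nabla w|\Bigr).
\end{equation}

\section{Eigenvalue-free regions in the cases $(A_0)$ and $(A)$}

In this section $\gamma_+<1$. By (\ref{cone}),
\begin{equation}\label{imag}
\im(\mu^2-b^2)=2\sigma\tau(1-\gamma^2)+\tau\gamma H\geq c\sigma k.
\end{equation}

\subsection{The case $(A_0)$}
We show that $\sigma^3\lesssim k$, which contradicts $\sigma/g(k)\to\infty$. Put $\beta=\gamma+N/\sigma$, where the constant $N\geq1$ will be fixed at the end. By Glaeser's inequality,
\begin{equation}\label{beta}
|\nabla^j\beta^a|\leq C_{j,a}\beta^{a-j/2}\leq C_{j,a}\sigma^{j/2}\beta^a,\qquad a\in\R,
\end{equation}
with constants independent of $N$. Let $\Xi=(1-k^{-2}\Delta_\Gamma)^{1/2}$. For integers $j\geq0$ the operator $\Xi^j\beta^a$ is a weight, with $O(\sigma^{1/2})$ in place of $o(\sigma)$. Set
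$$[\psi]_{j,a}=\|\Xi^j\beta^a\psi\|_0\asymp\sum_{l\leq j}k^{-l}\|\beta^a\nabla^l\psi\|_0,\qquad n_a=[w]_{0,a}.$$
Note that $\sigma^{-1}n_a\leq n_{a+1}\lesssim n_a$. By (\ref{D2}), (\ref{sys}) and the ellipticity of $L$,
$$k[v]_{j,a}+[Mw]_{j,a}\lesssim\frac{k^2}\sigma[w]_{j+2,a},\qquad k^2[w]_{j+2,a}\lesssim[Mw]_{j,a}+k^2[w]_{j+1,a}.$$
Absorbing, interpolating, and using $w'=v-bw$, we obtain
\begin{equation}\label{w1}
[w]_{j,a}\lesssim n_a,\qquad[v]_{j,a}\lesssim k\sigma^{-1}n_a,\qquad[w']_{j,a}\lesssim kn_{a+1}.
\end{equation}
Since $P(tw)=2w'$, the estimate (\ref{D2}) also gives
\begin{equation}\label{w2}
[tw]_{j,a}\lesssim\sigma^{-1}n_{a+1},\qquad[tw']_{j,a}\lesssim k\sigma^{-1}n_a.
\end{equation}
If we use (\ref{flux}) with the function $\beta^{-1}$, the remainder is $O(\sigma^{1/2}n_{-1/2}^2)$. Therefore
\begin{equation}\label{w3}
\sigma n_{-1/2}^2\lesssim|f|_0^2.
\end{equation}

We now remove the main part of $Qw$ from the equation for $v$. The function $\tilde v=v+\frac t{2\mu\beta}Qw$ vanishes at $t=0$, and (\ref{sys}) gives
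\begin{align*}
P\tilde v={}&\frac1{\mu\beta}\bigl((\mu\beta-b)Qw+Q'w+Qv-[Q,b]w\bigr)\\
&+\frac t{2\mu\beta}\bigl(2Q'w'+Q''w-[L,Q]w\bigr)-\frac t{2\mu}[L,\beta^{-1}]Qw.
\end{align*}
Here $\mu\beta-b=O(k/\sigma)$. Count each tangential derivative as a factor $k$. Then $Q$, $Q'$, $Q''$ and $[Q,b]$ have size $k^2$, the commutator $[L,Q]$ has size $k^3$, and $[L,\beta^{-1}]$ has size $k\beta^{-3/2}$. So (\ref{w1}) and (\ref{w2}) give
$$[P\tilde v]_{0,1/2}\lesssim k^2\sigma^{-1}n_{-1/2}+k^2[tw]_{3,-1}\lesssim k^2\sigma^{-1}n_{-1/2}.$$
Green's formula reads $\la\tilde v'(0),f\ra=-(P\tilde v,w)-4i\sigma\tau(\tilde v,w)$. By (\ref{D2}) and (\ref{w3}),
$$|\la\tilde v'(0),f\ra|\lesssim[P\tilde v]_{0,1/2}\,n_{-1/2}\lesssim k^2\sigma^{-2}|f|_0^2.$$
On the other hand, $\tilde v'(0)=M(0)f+(2\mu\beta)^{-1}Q(0)f$. Integrate by parts once in the last term, and use (\ref{beta}) and $\beta\geq N/\sigma$. This gives
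$$|\la M(0)f,f\ra|\leq\frac{C_0\sigma}{Nk}\bigl(|f|_1^2+k^2|f|_0^2\bigr)+C_N\frac{k^2}{\sigma^2}|f|_0^2,$$
with $C_0$ independent of $N$. For $N\geq2C_0$ the real part yields $|f|_1\leq C_1k|f|_0$, with $C_1$ independent of $N$. The imaginary part and (\ref{imag}) then yield
$$c\sigma k\leq C_0(1+C_1^2)N^{-1}\sigma k+C_Nk^2\sigma^{-2}.$$
Taking $N$ large, we get $\sigma^3\lesssim k$. \qed

\subsection{The case $(A)$}
Put $h=1/k$ and fix $(1-\gamma_-^2)^{1/2}<\theta_0<\theta_1<\theta_2<1$. We take $\delta$ small, depending on these numbers. The first step is to localize $w$ away from the glancing set.

Let $\Pi_n$ be the spectral projection of $\sqrt{-\Delta_\Gamma}$ on $[n,n+1)$. Let $0\leq\phi\leq1$ be smooth, with $\phi=0$ on $[0,\theta_1]$ and $\phi=1$ on $[\theta_2,\infty)$. Set $\Theta=\sum_nk^{2\phi(hn)}\Pi_n$. We claim that for a differential operator $Y$ of order $j$ on $\Gamma$,
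\begin{equation}\label{conj}
|(\Theta Y\Theta^{-1}-Y)\psi|_0\lesssim h\log k\,|\psi|_j.
\end{equation}
Indeed, all iterated commutators of $Y_0=Y(1-\Delta_\Gamma)^{-j/2}$ with $\sqrt{-\Delta_\Gamma}$ are bounded. Hence $\|\Pi_nY_0\Pi_l\|=O((1+|n-l|)^{-\infty})$. Considering separately $|n-l|\leq k^{1/2}$ and $|n-l|>k^{1/2}$, we also have
$$|k^{2\phi(hn)-2\phi(hl)}-1|\lesssim h\log k\,(1+|n-l|)^6.$$
Schur's test gives (\ref{conj}). By (\ref{seq}), $\Theta$ is therefore a weight.

Let $w_1=\Theta w$. From (\ref{D2}), (\ref{sys}) and (\ref{conj}) we get $\|Mw_1\|_0=o(1)(\|w_1\|_2+k^2\|w_1\|_0)$. Ellipticity gives $\|w_1\|_2\lesssim k^2\|w_1\|_0$. Since $\re(\mu^2-b^2)\geq-(1-\gamma_-^2)k^2-Ck$ and $A=I+O(\delta)$, the real part of $(Mw_1,w_1)$ gives
$$\|\nabla w_1\|_0\leq\theta_0k\|w_1\|_0.$$
So a fixed proportion of $\|w_1\|_0$ is carried by frequencies $\leq\theta_1k$, on which $\Theta=1$. Hence $\|w_1\|_0\lesssim1$, and
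\begin{equation}\label{loc}
\bigl\|\Xi^2\,{\bf1}_{[\theta_2k+1,\infty)}(\sqrt{-\Delta_\Gamma})\,w\bigr\|_0\lesssim h^2.
\end{equation}

We can now factorize $P$ in the standard $h$-pseudo-differential calculus \cite{Zw}. Let $0\leq\chi_1\leq1$ be a cut-off supported in $(-1,1)$ and equal to $1$ near $[0,\theta_2^2]$. Put
$$\tilde L=\chi_1(-h^2\Delta_\Gamma)\,h^2L\,\chi_1(-h^2\Delta_\Gamma).$$
This operator is self-adjoint, its principal symbol satisfies $0\leq\ell\leq\theta_3<1$, and $\|(h^2L-\tilde L)w\|_0\lesssim h^2$ by (\ref{loc}). With $\omega=h\mu$, the symbol $\rho=\omega(1+\ell/\omega^2)^{1/2}$ is uniformly smooth, $|\rho|\geq c$, and $\re\rho\geq\re\omega=h\sigma$. Since we may divide by $2\rho$, there is $\ac(t)={\rm Op}_h(\rho+h\rho_1)$ with
$$\ac^2-h\ac'=\omega^2+\tilde L+O_{L^2\to L^2}(h^2).$$
Then $z=hw'+\ac w$ solves $hz'=\ac z+F$ with $\|F\|_0\lesssim h^2$. The sharp G\aa rding inequality gives $\re\ac\geq h(\sigma-C)\geq h$. Hence $(|z|_0^2)'\geq-h^{-2}|F|_0^2$. As $z(\delta)=0$, we obtain
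$$|(\ac(0)-hb)f|_0=|z(0)|_0\lesssim h\leq h|f|_0.$$
Applying $\ac(0)+hb$, we get $|(\tilde L(0)+h^2(\mu^2-b^2))f|_0\lesssim h|f|_0$. Pair this with $f$ and take the imaginary part. By (\ref{imag}) it follows that $\sigma\lesssim1$, a contradiction. \qed

\section{Eigenvalue-free regions in the cases $(B)$ and $(B_0)$}

\subsection{The case $(B)$}
Consider any eigenvalue with $\tau>0$ and $\sigma\geq1$. By (\ref{green}), $\|\nabla u\|_{L^2}=k$. The elliptic estimate for the Neumann problem then gives $\|u\|_{H^2}\lesssim k^2$. Extend $\gamma$ smoothly to $\Omega$ so that $\gamma\geq\gamma_-$ and $\gamma$ is constant near infinity. The function $U=Xu+\mu\gamma u$ vanishes on $\Gamma$, and $\|(\Delta-\mu^2)U\|_{L^2}\lesssim k^2$. As in Lemma \ref{LD}, this implies $\|U\|_{L^2}\leq Ck/\sigma$. Consequently
$$\gamma_-k\leq\|Xu\|_{L^2}+\|U\|_{L^2}\leq k+Ck/\sigma,$$
that is, $\sigma\leq C/(\gamma_--1)$. \qed

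\subsection{A quadratic pencil on the boundary}
The case $(B_0)$ will be reduced to the next lemma. It is a quantitative form of the principle, going back to Pontryagin, that a self-adjoint problem with finitely many negative squares has finitely many non-real eigenvalues.

Let $V_1,H_1,B\in C^\infty(\Gamma)$ be real, with $B\geq0$ and with $H_1$ not identically zero on any component of $\Gamma$. Put $L_0=-\Delta_\Gamma+V_1$ and
$$\mc=L_0+\mu H_1-\mu^2B,\qquad\kc(\phi)=\la L_0\phi,\phi\ra+k^2\la B\phi,\phi\ra.$$
Let $|\phi|_*^2=|\phi|_1^2+k^2\la B\phi,\phi\ra$, and let $|\cdot|_{-*}$ be the dual norm.

\begin{lemma}\label{LP}
For every $N>0$ and all $\mu\in\C$ with $k=|\mu|$ large enough,
$$k\kc(\phi)+k^2|\mc\phi|_{-*}^2\geq N|\phi|_*^2,\qquad\phi\in H^1(\Gamma).$$
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $k\to\infty$, $|\phi|_*=1$ and $\kc(\phi)+k\epsilon^2\leq N/k$, where $\epsilon=|\mc\phi|_{-*}$. We pass to subsequences freely. Since $\kc(\phi)\geq-C$, we have $\epsilon\lesssim k^{-1/2}$.

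Let $Z=\{H_1=B=0\}$, and let $E$ be the space of $H^1$ functions vanishing almost everywhere off $Z$. The space
$$E_0=\{p\in E:\ \la L_0p,\psi\ra=0\ \text{ for all }\psi\in E\}$$
has finite dimension by Rellich's theorem. Write $\phi=p+r$ with $p\in E_0$ and $r\perp E_0$ in $L^2$. Then $|p|_*\lesssim1$ and $\mc p=L_0p$, and
\begin{equation}\label{Kr}
\kc(r)=\kc(\phi)-2\re\la\mc\phi,p\ra\leq N/k-k\epsilon^2+C\epsilon\leq C'/k.
\end{equation}

We claim that $|r|_*\lesssim k^{-1/2}$. Suppose instead that $k^{1/2}|r|_*\to\infty$, and put $\hat r=r/|r|_*$. We may assume that $\hat r\rightharpoonup r_0$ in $H^1$ and $\mu\sqrt B\hat r\rightharpoonup r_1$ in $L^2$. In particular $Br_0=0$. For fixed $\psi\in H^1$,
$$|\la\mc\hat r,\psi\ra|\lesssim(k\epsilon+1)/|r|_*=o(k).$$
Dividing by $\mu$, we find $H_1r_0=\sqrt Br_1$. Thus $r_0\in E$. For fixed $\psi\in E$ we have $\la L_0\hat r,\psi\ra=\la\mc\phi,\psi\ra/|r|_*\to0$. So $r_0\in E_0$, and hence $r_0=0$. It follows that $|\hat r|_0\to0$ and $\kc(\hat r)\to1$. This contradicts (\ref{Kr}) and proves the claim.

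Consequently $p\to p_0\in E_0$ with $|p_0|_1=1$. Fix $\psi\in C^\infty(\Gamma)$ and put $\psi_k=\chi_0(k^{1/2}\dist(\cdot,Z))\psi$, where $\chi_0\in C_0^\infty(\R)$ equals $1$ near $0$. On the support of $\psi_k$ we have $|H_1|+\sqrt B\lesssim k^{-1/2}$, and the measure of the part of this support outside $Z$ tends to zero. Therefore $|\psi_k|_*+k|H_1\psi_k|_0=o(k^{1/2})$. As $p$ is supported in $Z$,
$$\la L_0p,\psi\ra=\la\mc\phi-\mc r,\psi_k\ra=(\epsilon+|r|_*)\,o(k^{1/2})\to0.$$
So $L_0p_0=0$ on all of $\Gamma$. But $p_0$ vanishes on the open set $\{H_1\neq0\}$, which meets every component. Unique continuation gives $p_0=0$, a contradiction.
\end{proof}

From now on $\gamma\geq1$ and $B=\gamma^2-1$, so that $|\nabla\gamma|^2\lesssim B$. We have
$$M(0)=(L(0)-H^2/4)+\mu\gamma H-\mu^2B.$$
The lemma applies to $M(0)$, since no closed hypersurface of $\R^d$ is minimal. We write $\|\cdot\|_{\pm*}$ for the $L^2(0,\delta)$ norms of $|\cdot|_{\pm*}$. Passing to a subsequence, we may assume that $\tau\leq\sigma$ throughout or that $\tau\geq\sigma$ throughout.

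\subsection{The case $(B_0)$ with $0<\tau\leq\sigma$}
Let $X_j$ be finitely many vector fields spanning $T\Gamma$. Put $\|\psi\|_\sharp=\sum_Y\|Y\psi\|_0$, where $Y$ runs over the identity, the $X_j$, and the multiplications by $k(X_j\gamma)$. Then $\|\psi\|_1\lesssim\|\psi\|_\sharp\lesssim\|\psi\|_*$ and $\|[L,Y]\psi\|_0\lesssim\|\psi\|_2+k\|\psi\|_1$.

Let $\psi$ be as in (\ref{D1}). Apply that estimate to each $Y\psi$, sum, and absorb the commutators. Since $\sigma\asymp k$, we get
\begin{equation}\label{sharp}
\|\psi\|_\sharp\lesssim k^{-2}\|F\|_\sharp+k^{-1}\|F_1\|_\sharp.
\end{equation}
The same holds for the adjoint Dirichlet problem $P^*\psi=F+F_1'$, which is uniquely solvable. Next,
$$([L,b]w,\psi)=\iint A\nabla b\cdot(w\nabla\bar\psi-\bar\psi\nabla w),$$
and so $|(Qw,\psi)|\lesssim\|w\|_\sharp\|\psi\|_\sharp$. By duality, $Pv=Qw$ implies
\begin{equation}\label{dual}
|(v,F+F_1')|\lesssim\|w\|_*\bigl(k^{-2}\|F\|_*+k^{-1}\|F_1\|_*\bigr)
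\end{equation}
for all smooth $F$, $F_1$. As $(Mw,F)=-(v,\bar bF+F')$, we deduce $\|Mw\|_{-*}\lesssim k^{-1}\|w\|_*$. Moreover, (\ref{sharp}) and $P(tw)=2w'$ give
\begin{equation}\label{freeze}
\|(L-L(0))w\|_{-1}\lesssim\|tw\|_1\lesssim k^{-1}\|w\|_*.
\end{equation}
Hence $\|M(0)w\|_{-*}\lesssim k^{-1}\|w\|_*$.

Since $\tau\neq0$, the second identity of (\ref{green}) gives
$$k^2\|w\|_0^2=\|w'\|_0^2+(Lw,w)+\tfrac12\la Hf,f\ra=\|w'\|_0^2+(Lw,w)-\re(w',Hw).$$
Inserting $w'=v-bw$, we find
$$((L-H^2/4)w,w)+k^2(Bw,w)=2\re(v,\mu\gamma w)-\|v\|_0^2.$$
By (\ref{dual}) and (\ref{freeze}), this implies $\int_0^\delta\kc(w(t))\,dt\leq Ck^{-1}\|w\|_*^2$. Now apply Lemma \ref{LP} to each $w(t)$ and integrate. The result is $N\|w\|_*^2\leq C\|w\|_*^2$ with $N$ arbitrary, which is absurd. \qed

\subsection{The case $(B_0)$ with $\tau\geq\sigma$}
Now $\re\mu^2\leq0$. We first prove that, uniformly in $t$,
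\begin{equation}\label{ell}
|\phi|_3+k^2|B\phi|_1+|Q\phi|_1\lesssim|M\phi|_1+k|\phi|_*.
\end{equation}
Put $L_2=-\dv(A\nabla)$, so that $M=L_2-\mu^2B+O(k)$, and put
$$S(\phi)=|\phi|_2+k|\sqrt B\nabla\phi|_0+k^2|B\phi|_0+k|\phi|_0.$$
By Glaeser's inequality and interpolation, $k^2|(\nabla B)\phi|_0|\phi|_1\lesssim k|\phi|_0S(\phi)$. Hence
$$k^2\la L_2\phi,B\phi\ra=k^2\la BA\nabla\phi,\nabla\phi\ra+O\bigl(k|\phi|_0S(\phi)\bigr).$$
This has two consequences:
$$|L_2\phi|_0^2+k^4|B\phi|_0^2\leq|(L_2-\mu^2B)\phi|_0^2+Ck|\phi|_0S(\phi),$$
$$k^2|\sqrt B\nabla\phi|_0^2\lesssim k^2|L_2\phi|_0|B\phi|_0+k|\phi|_0S(\phi).$$
So $S(\phi)\lesssim|M\phi|_0+k|\phi|_0$. The left-hand side of (\ref{ell}) is $\lesssim S(\phi)+\sum_jS(X_j\phi)+k|\phi|_*$, and $|[M,X_j]\phi|_0\lesssim|\phi|_2+k|\phi|_*$. This proves (\ref{ell}).

With the weight $(1-\Delta_\Gamma)^{1/2}$, the estimate (\ref{D2}) gives $k\|v\|_1+\|Mw\|_1\lesssim\sigma^{-1}\|Qw\|_1$. Also, $Dw=v+(\mu-b)w$ and $\mu-b=H/2-\mu B/(\gamma+1)$. So (\ref{ell}) yields
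$$\|Qw\|_1\lesssim k\|w\|_*,\qquad\|Dw\|_1\lesssim\|w\|_*.$$
Lemma \ref{LN} gives $\|w\|_1\lesssim|f|_1$, and (\ref{flux}) gives $\sigma k^2(Bw,w)\lesssim|f|_*^2+\|w\|_*^2$. Thus $\|w\|_*\lesssim|f|_*$. Applying Lemma \ref{LN} to $v$ with $s=1$, we get $|M(0)f|_1=|v'(0)|_1\lesssim k|f|_*$. By (\ref{ell}) again,
\begin{equation}\label{f3}
|f|_3+k^2|Bf|_1\lesssim k|f|_*.
\end{equation}

Put $f_j=D^jw(0)$. Since $P=D^2-2\mu D-L$ and $[P,D]=L'$,
$$f_1=(\mu-b)f,\qquad f_2=2\mu f_1+L(0)f,\qquad f_3=2\mu f_2+L(0)f_1+L'(0)f,$$
and $PD^2w=L''w+2L'Dw$. By (\ref{f3}), $|f_1|_1\lesssim|f|_*$ and $|f_2|_1\lesssim k|f|_*$. Lemma \ref{LN} for $D^2w$ with $s=-1$ gives $|f_3|_{-1}\lesssim|f_2|_0+|f|_*$. Therefore
$$k|f_2|_{-1}\lesssim|f_2|_0+|f|_*\lesssim\bigl(k|f_2|_{-1}|f|_*\bigr)^{1/2}+|f|_*,$$
and so $|f_2|_{-1}\lesssim k^{-1}|f|_*$. But $f_2=\mc f$ for the pencil
$$\mc=L(0)+\mu H-2\mu^2(\gamma-1),$$
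whose norm $|\cdot|_*$ is equivalent to the one used above. Its form satisfies $\tau\kc(f)=-\im\bar\mu\la\mc f,f\ra$, so $|\kc(f)|\lesssim k^{-1}|f|_*^2$. This contradicts Lemma \ref{LP}, and Theorem \ref{T1} is proved. \qed

\section{Construction of quasimodes}

For $\re\mu>0$ put $\nc(\mu)f=-\pa_\nu u|_\Gamma$, where $u$ is the decaying solution of $(\Delta-\mu^2)u=0$ with trace $f$. Set
$$T_\gamma(\mu)=\mu^{-1}\nc(\mu)-\gamma:\ H^1(\Gamma)\to L^2(\Gamma).$$
The operator $\nc(1)$ is positive and elliptic of order one. The solutions for the parameters $\mu$ and $1$ satisfy $u_\mu-u_1=(1-\mu^2)(\mu^2-\Delta_D)^{-1}u_1$, where $\Delta_D$ is the Dirichlet Laplacian. By elliptic regularity, for $s\geq0$ and $\re\mu\geq c>0$,
\begin{equation}\label{DN}
\|\nc(\mu)-\nc(1)\|_{H^s\to H^s}\leq C_s(1+|\mu|)^{C_s}.
\end{equation}
So $T_\gamma$ is a holomorphic Fredholm family of index zero, and $T_\gamma(\mu)$ is invertible exactly when $-\mu$ is not an eigenvalue. By Green's formula, $T_\gamma(\mu)$ equals its transpose for the bilinear pairing on $\Gamma$.

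We label the situations of Theorem \ref{T2} by $(a,+)$ for part (i) and by $(1,-)$ for part (ii). Accordingly we put
$$\dc=\{\tau>R_*,\ \sigma>cg(\tau)\}\quad\text{or}\quad\dc=\{|\mu|>R_*,\ |\arg\mu-\theta|<\theta_*\}.$$
Here $R_*\geq1$ and $[\theta-\theta_*,\theta+\theta_*]\subset(0,\pi/2)$ are arbitrary, while $c>0$ will depend only on $a$ and $K$.

Write $x=(x',x'')\in\R^2\times\R^{d-2}$. Choose $K$ so that $\Omega$ coincides with $\Omega'\times\R^{d-2}$ in a neighbourhood of $\Sigma\times\{0\}$, where $\Omega'$ and $\Sigma$ are as follows.
\begin{itemize}
\item For $(0,+)$ and $(1,-)$, $\Omega'$ is the unit disc and $\Sigma$ is a closed radius.
\item For $(a,+)$ with $0<a<1$, $\Omega'$ is a rectangle and $\Sigma$ is the billiard trajectory through the midpoints of its sides. The rectangle is chosen so that the angle of incidence at the first vertex of $\Sigma$ has cosine $a$.
\item For $(a,+)$ with $a\geq1$, $\Omega'$ is a strip and $\Sigma$ is a normal segment, traversed in both directions.
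\end{itemize}
Let $\Gamma_0=\Sigma\cap\Gamma$ be the finite set of vertices. Call $\gamma\in C^\infty(\Gamma)$ \emph{admissible} if $\pm(\gamma-a)\geq0$, $\gamma=a$ near $\Gamma_0$, and $\max|\gamma-a|<\epsilon_*$. By Theorem \ref{T1}, $T_a$ is invertible at some point. We take $\epsilon_*<1$ so small that $T_\gamma$ is invertible at that point whenever $\max|\gamma-a|<\epsilon_*$.

Fix an admissible $\gamma_0$ and an integer $l\geq0$. Move $\Sigma$ slightly, to another radius or to a parallel closed trajectory $\Sigma_1$, so that $\gamma_0=a$ near the new vertices. Let $y$ be the arc length on $\pa\Omega'$ measured from the first vertex of $\Sigma_1$. For the rectangle we orient $y$ in the direction of motion. Put $\kappa=1$ if $a=0$ and $\kappa=-1$ otherwise. Choose $W\in C^\infty(\Gamma)$, positive off $\Gamma_0$, such that
\begin{itemize}
\item $W=|x-x_0|^{2l+2}$ near each $x_0\in\Gamma_0$;
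\item $W=1+\kappa y$ near the first vertex of $\Sigma_1$, and $W=1$ near its other vertices.
\end{itemize}
Below, $m\to\infty$ is a parameter and $C$ denotes constants independent of $m$.

\begin{proposition}\label{PQ}
For each $\epsilon>0$ there are real numbers $\ep_m$ with $m^{-C}\leq\pm\ep_m\leq\epsilon$, and points $\mu_m=\sigma_m+i\tau_m$ with $m\lesssim|\mu_m|\lesssim m^2$, such that $\gamma_m=\gamma_0+\ep_mW$ satisfies
$$\inf_{|f|_0=1}|T_{\gamma_m}(\mu_m)f|_0=O(m^{-\infty}).$$
For $(a,+)$ we have $2cg(\tau_m)\leq\sigma_m\leq\tau_m$. For $(1,-)$ we have $\arg\mu_m=\theta$.
\end{proposition}

\begin{proof}
We drop the index $m$ from $\mu$ and $\ep$. Let $\zeta$ range over a small complex disc around $1$, let $|z|\leq|\mu|^{3/4}$, and put $\mu_z=(\mu^2+z)^{1/2}=\mu+o(1)$. We first construct solutions $U$ of $(\Delta_{x'}-\mu_z^2)U=0$, holomorphic in $(\zeta,z)$, such that on the boundary near the first vertex
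\begin{equation}\label{fam}
U=e^{i\xi y},\qquad\xi=\xi_0+\Lambda\zeta,\qquad-\mu^{-1}\pa_\nu U=\bigl(a+\ep\Phi_m(\zeta,z)\bigr)U.
\end{equation}
Here $\xi_0$ is real, $m^{1/3}\lesssim\Lambda\lesssim|\mu|^{1/2}$, and uniformly
\begin{equation}\label{Phi}
\Phi_m(\zeta,z)\to\Phi(\zeta),\qquad\Phi(1)=1,\qquad\kappa\im\Phi'(1)<0.
\end{equation}

\smallskip
{\bf Case I.} \emph{The disc.} In polar coordinates $(r,y)$ take $U=e^{i\xi y}F(r)$ with $F(r)=I_\xi(\mu_zr)/I_\xi(\mu_z)$.

For $(0,+)$ put $\xi_0=m$ and $\Lambda=(m/2)^{1/3}$. We use the classical limit $\Lambda J_{m+\Lambda\zeta}(m+\Lambda s)\to\Ai(\zeta-s)$, see \cite[(10.19.8)]{NIST}. It is locally uniform on $\C^2$, as one sees by rescaling the variable in Schl\"afli's integral by $\Lambda^{-1}$. The function $E=\Ai'/\Ai$ satisfies $E'(s)=s-E(s)^2$ and has a zero $s_0<0$. So for a small fixed $\beta>0$ there is $s_1=s_0-i\beta/s_0+O(\beta^2)$ with $E(s_1)=-i\beta$. Take $\mu=i(m+\Lambda(1-s_1))$, so that $\sigma=\Lambda\im s_1>0$. Since $I_\xi(ix)=e^{i\pi\xi/2}J_\xi(x)$, we obtain (\ref{fam}) and (\ref{Phi}) with
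$$\ep=\beta/\Lambda,\qquad\Phi(\zeta)=\frac i\beta E(s_1+\zeta-1),\qquad\im\Phi'(1)=\frac{\re s_1+\beta^2}\beta<0.$$

For $(1,-)$ put $\xi_0=0$ and $\Lambda=m$. Laplace's method in the integral representation \cite[(10.32.4)]{NIST} gives
$$(2\pi m^2\omega)^{1/2}e^{-m^2\omega}I_{m\zeta}(m^2\omega)\to e^{-\zeta^2/(2\omega)},$$
locally uniformly for $\re\omega>0$ and $\zeta\in\C$. Take $\mu=m^2\omega$ with $\omega=2e^{i\theta}\cos\theta$, so that $\omega^{-1}+\bar\omega^{-1}=1$. The logarithmic derivative of the limit gives $F'(1)=\mu-\frac12+\frac{\zeta^2}{2\omega}+o(1)$. So (\ref{fam}) and (\ref{Phi}) hold with
$$\ep=-\frac1{2m^2|\omega|^2},\qquad\Phi(\zeta)=1-e^{-2i\theta}(\zeta^2-1).$$

In both situations $\re(\bar\mu_z\xi^2)\geq0$ if the disc for $\zeta$ is small. Multiply the identity
$$\int_0^1\bigl(|F'|^2+(\xi^2r^{-2}+\mu_z^2)|F|^2\bigr)r\,dr=F'(1)$$
by $\bar\mu_z$ and take the real part. With Sobolev's inequality this gives $|F|\leq m^C$ for $r\geq1/|\mu|$. For smaller $r$ the power series gives $F={\rm const}\cdot r^\xi(1+o(1))$. Thus
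\begin{equation}\label{U1}
|U|+|\pa_yU|\leq m^Cr^2|e^{i\Lambda\zeta y}|.
\end{equation}

\smallskip
{\bf Case II.} \emph{The rectangle and the strip.} Let $\Sigma_1$ have length $\ell$ and $n$ vertices, where $n=4$ or $2$. Let $S_0,\dots,S_{n-1}$ be the reflections in the successive sides of $\Omega'$, and let $p_j>0$ be the cosines of the angles of incidence. Thus $p_0=\min(a,1)$. Take $\ep=m^{-1/4}$ if $a\leq1$, and $\ep=\min(\epsilon,1)$ if $a>1$. Put
$$r_j=\frac{p_j+a+\ep}{p_j-a-\ep},\qquad c_0=\frac\ell{2p_0^2}.$$
Choose $\mu$ with $\tau=m+O(1)$ and $e^{\ell\mu}=e^{ic_0}r_0\cdots r_{n-1}$. As all $|r_j|>1$, we have $\ell^{-1}\log|r_0|\leq\sigma\leq C\log m$. This gives the required bounds on $\sigma$, with $c$ independent of $\epsilon$.

Let $q_0=(1-p_0^2)^{1/2}$, $\xi_0=-mq_0$ and $\Lambda=m^{1/2}$. Use orthonormal coordinates along and across the first segment of $\Sigma_1$, in which the first side is $(x_1,x_2)=(q_0y,p_0y)$. Put $e_0=\exp(-\alpha_1x_1-\alpha_2x_2)$, where $(\alpha_1,\alpha_2)=(im,0)+O(m^{1/2})$ solves
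$$\alpha_1^2+\alpha_2^2=\mu_z^2,\qquad q_0\alpha_1+p_0\alpha_2=-i\xi.$$
These equations give
\begin{equation}\label{alpha}
\alpha_2=-i\Lambda\zeta/p_0+O(\log m),\qquad\alpha_1=\mu-i\zeta^2/(2p_0^2)+o(1).
\end{equation}
For $1\leq j<n$ define $e_j=\tilde r_j\,e_{j-1}\circ S_j$, choosing $\tilde r_j$ so that $\pa_\nu+\mu(a+\ep)$ annihilates $e_{j-1}+e_j$ on the $j$-th side. Then $\tilde r_j$ is given by the formula for $r_j$ with $p_j$ replaced by $p_j+O(m^{-1/2})$. Hence $\tilde r_j=r_j(1+o(1))$. The map $S_1\cdots S_{n-1}S_0$ is the translation by $\ell$ in $x_1$. So $e_{n-1}=E\,e_0\circ S_0$, where now
$$E=e^{-\ell\alpha_1}\tilde r_1\cdots\tilde r_{n-1}=r_0^{-1}\eta(\zeta)(1+o(1)),\qquad\eta(\zeta)=e^{ic_0(\zeta^2-1)}.$$

Let $U$ consist of the $n$ waves $e_j/(1+E)$, each considered on a thin band around the corresponding segment of $\Sigma_1$. On a side of $\Omega'$ we add the two waves which meet there. On the first side we get $U=e^{i\xi y}$ and
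$$-\mu^{-1}\pa_\nu U=\bigl(p_0+O(m^{-1/2})\bigr)\frac{1-E}{1+E}\,U.$$
So (\ref{fam}) and (\ref{Phi}) hold with $\Phi=\eta$ if $a\leq1$. If $a>1$, then $r_0<-1$, and they hold with $\Phi=\ep^{-1}\bigl(\frac{r_0-\eta}{r_0+\eta}-a\bigr)$. On the other sides the boundary condition for $\gamma_m$ is satisfied exactly. Extend $y$ to each band as a function constant along the trajectories parallel to $\Sigma_1$. By (\ref{alpha}), on each band
\begin{equation}\label{U2}
|U|+|\nabla_{x'}U|\leq m^C|e^{i\Lambda\zeta y}|.
\end{equation}

\smallskip
\emph{Superposition.} By (\ref{Phi}) there are real $\zeta_m\to1$ with $\Phi_m(\zeta_m,0)$ real. For a small $\delta_2>0$ put
$$\varphi(\zeta,z)=-\kappa\int_{\zeta_m}^\zeta\bigl(\Phi_m(s,z)-1\bigr)ds,\qquad u_z=\int_{\zeta_m-\delta_2}^{\zeta_m+\delta_2}e^{i\Lambda\varphi(\zeta,z)}U\,d\zeta.$$
We now restrict to $|z|\leq|\mu|^{1/4}$. There Cauchy's inequalities give $\Lambda(\varphi(\zeta,z)-\varphi(\zeta,0))=O(1)$. For real $\zeta$ we have $\im\varphi(\zeta,0)\geq c_1(\zeta-\zeta_m)^2$. Near the first vertex, the operator $\mu^{-1}\pa_\nu+\gamma_m$ multiplies the integrand by $\ep\kappa(y+\pa_\zeta\varphi)$. The result is an exact derivative in $\zeta$, so its integral is $O(m^{-\infty})$.

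Fix $\delta_1>0$ so small that the sector or the bands $|y|\leq2\delta_1$ stay in the region where $\Omega$ and $\gamma_m$ have the model form. Take $\delta_2$ so small that $|\pa_\zeta\varphi|\leq\delta_1/2$ for $|\zeta-\zeta_m|\leq2\delta_2$. If $\delta_1\leq|y|\leq2\delta_1$, replace the interval of integration by the other three sides of the rectangle of height $\delta_2$ in $\{y\im\zeta\geq0\}$. On these sides
$$\im\bigl(y\zeta+\varphi(\zeta,0)\bigr)\geq c_1(\re\zeta-\zeta_m)^2+\tfrac12\delta_1|\im\zeta|\geq c_2>0.$$
By (\ref{U1}) and (\ref{U2}), we may therefore cut off in $y$ with errors $O(m^{-\infty})$. After summing over the bands in Case II, we obtain functions $\tilde u_z\in H^2(\Omega')$, holomorphic in $z$, with $\|\tilde u_z\|_{L^2}\leq m^C$ and
$$\|(\Delta_{x'}-\mu^2-z)\tilde u_z\|_{L^2(\Omega')}+\|(\pa_\nu+\mu\gamma_m)\tilde u_z\|_{L^2(\pa\Omega')}=O(m^{-\infty}).$$
At the real point $y=-\pa_\zeta\varphi(\zeta_m,0)=o(1)$, Laplace's method shows that the trace of $\tilde u_0$ has modulus $\asymp\Lambda^{-1/2}$. Its derivative in $y$ is $O(m^C)$, so its $L^2$ norm is at least $m^{-C}$.

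It remains to include the variables $x''$. Write $\tilde u_z=\sum_jz^ju^{(j)}$, so that $\|u^{(j)}\|_{L^2}\leq m^C|\mu|^{-j/4}$. Let $\chi(x'')$ be a cut-off with small support, equal to $1$ near $0$, and put
$$u=\sum_{j\leq N}u^{(j)}(x')\,(-\Delta_{x''})^j\chi(x'').$$
For $d=2$ this means $u=\tilde u_0$. Modulo $O(m^{-\infty})$, the function $u$ satisfies the boundary condition and
$$(\Delta-\mu^2)u=-u^{(N)}(-\Delta_{x''})^{N+1}\chi=O(m^{C-N/4}).$$
We remove this error with the Dirichlet resolvent, whose norm from $L^2$ to $H^2$ is $O(|\mu|)$. The trace $f$ of $u$ then satisfies $|f|_0\geq m^{-C}$ and $|T_{\gamma_m}(\mu)f|_0=O(m^{C-N/4})$. Since $C$ does not depend on $N$, the proof is complete.
\end{proof}

\section{Existence of eigenvalues}

We use two classical facts. First, if $\max|\gamma-a|<\epsilon_*$, the eigenvalues are isolated by the analytic Fredholm theorem. By the operator Rouch\'e theorem \cite{GS}, the presence of an eigenvalue in a given open set is then stable under uniformly small changes of $\gamma$. Second, Vesentini's theorem \cite{Ve} says that $\log\spr A(\mu)$ is subharmonic for any holomorphic family $A(\mu)$ of bounded operators, where $\spr$ is the spectral radius.

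\begin{proposition}\label{PE}
Every $C^l$ neighbourhood of an admissible $\gamma_0$ contains an admissible $\gamma$ for which $G$ has an eigenvalue in $-\dc$.
\end{proposition}

\begin{proof}
Suppose not. Fix a closed disc $\dc_0\subset\dc$. On it $T_{\gamma_0}^{-1}$ is bounded. Take $\gamma_m$ and $\mu_m$ from Proposition \ref{PQ} with $\epsilon$ small, and consider the real functions
\begin{equation}\label{q}
q=\ep_mWp,\qquad p\in C^\infty(\Gamma;\R),\quad\|p\|_{C^l}\leq1.
\end{equation}
Since $W$ vanishes to order $2l+2$ on $\Gamma_0$, each $\gamma_m+q$ is a $C^l$ limit of admissible functions in the given neighbourhood. By stability, $T_{\gamma_m+q}$ is invertible on all of $\dc$. Put $R(\mu)=T_{\gamma_m}(\mu)^{-1}$. We will show that
\begin{equation}\label{poly}
\|R(\mu_m)\|_{L^2\to L^2}\leq m^C,
\end{equation}
which contradicts Proposition \ref{PQ}.

\smallskip
\emph{Step 1: the spectral radius.} For $\mu\in\dc$ the compact operator $R(\mu)q$ has no real eigenvalue $s$ with $|s|\geq1$, because $q/s$ is again of the form (\ref{q}). The function $\psi(s)=s/(1+\sqrt{1-s^2})$ maps $\C\setminus\{s\in\R:|s|\geq1\}$ onto the unit disc. It satisfies $|\psi(s)|\leq|s|$ and $s=2\psi/(1+\psi^2)$. So $\log\spr\psi(R(\mu)q)$ is subharmonic and negative on $\dc$. On $\dc_0$ it is at most $-\log2$, if $\epsilon$ is small. Let $\omega$ be the harmonic measure of $\pa\dc_0$ in $\dc\setminus\dc_0$. The maximum principle gives $\spr\psi(R(\mu)q)\leq2^{-\omega(\mu)}$, whence
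$$\spr(R(\mu)q)\leq C/\omega(\mu).$$

The point $\mu_m$ can be joined to a fixed point by a Harnack chain of $O(\log m)$ discs. For $(1,-)$ follow the ray $\arg\mu=\theta$. For $(a,+)$ move horizontally to $\tau_m(1+i)$, and then follow the ray $\arg\mu=\pi/4$. Along these paths the distance to the boundary is $\gtrsim\re\mu$. Harnack's inequality gives $\omega(\mu_m)\geq m^{-C}$. Writing $R=R(\mu_m)$, we conclude that
\begin{equation}\label{spr}
\spr(Rq)\leq m^C\quad\text{for all $q$ as in (\ref{q})}.
\end{equation}

\smallskip
\emph{Step 2: the norm.} Put $\varrho=1+\|R\|$. We have
$$R=\mu_m\nc(1)^{-1}+\bc R,\qquad\bc=\nc(1)^{-1}\bigl(\nc(1)-\nc(\mu_m)+\mu_m\gamma_m\bigr).$$
By (\ref{DN}), $\bc:H^s\to H^{s+1}$ has norm at most $m^{C_s}$. Iterating this identity and its transpose, we get
$$R=R_0+R_1,\qquad\|R_0\|\leq m^C,\qquad R_1=\bc^NR(\bc^T)^N.$$
Fix $N$ large, depending on $d$. Then $R_1$ has a symmetric kernel. Both the trace norm of $R_1$ and the $C^1$ norm of its kernel are at most $m^C\varrho$.

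By (\ref{spr}), the determinant
$$F(s)=\det\bigl(I-s(I-sR_0q)^{-1}R_1q\bigr)$$
is holomorphic and has no zeros in a disc $|s|\leq m^{-C}$. Moreover, $F(0)=1$ and $\log|F|\leq m^C\varrho$ there. The coefficient of $s^2$ in $\log F$ is $-\tr(R_0qR_1q)-\frac12\tr(R_1qR_1q)$. So the Borel--Carath\'eodory inequality gives $|\tr(R_1qR_1q)|\leq m^C\varrho$. By polarization and the symmetry of the kernel,
\begin{equation}\label{ker}
\Bigl|\iint R_1(x,y)^2q_1(x)q_2(y)\,dS_x\,dS_y\Bigr|\leq m^C\varrho
\end{equation}
for all $q_1$, $q_2$ as in (\ref{q}).

Let $\varrho_1=\max|R_1(x,y)|$, so that $\varrho\leq m^C(1+\varrho_1)$. We may assume $\varrho_1\geq1$. The kernel then has Lipschitz constant at most $m^C\varrho_1$. Hence on a product of two balls of radius $m^{-C}$ it differs by at most $\varrho_1/10$ from a number of modulus $\varrho_1$. Choose $q_j=\ep_mWp_j$ with non-negative bump functions $p_j$ supported in these balls. Since $W$ has only finitely many zeros, all of finite order, we can arrange $\|p_j\|_{C^l}\leq1$ and $|\int q_j|\geq m^{-C}$. Then (\ref{ker}) gives $m^{-C}\varrho_1^2\leq m^C\varrho_1$. This proves (\ref{poly}).
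\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\dc_j$ be the domain $\dc$ with $R_*=j$. For $(1,-)$ let $(\theta,\theta_*)$ run through all allowed rational pairs, each infinitely often. Start from $\gamma^{(0)}=a$. By Proposition \ref{PE}, choose successively admissible functions $\gamma^{(j)}$ having an eigenvalue in $-\dc_j$, with $\|\gamma^{(j)}-\gamma^{(j-1)}\|_{C^{l+j}}$ as small as we wish.

Take these increments so small that $\gamma^{(j)}$ converges in $C^\infty(\Gamma)$ and that, for each $j$, the limit $\gamma$ lies in the neighbourhood of $\gamma^{(j)}$ in which an eigenvalue in $-\dc_j$ persists. Then $\pm(\gamma-a)\geq0$, the function $\gamma$ is as close to $a$ in $C^l$ as we please, and $G$ has an eigenvalue in every $-\dc_j$. This proves (i). Since the eigenvalues are symmetric about the real axis, it also proves (ii).
\end{proof}

\end{document}
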